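\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sS}{\mathscr S}
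\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of wall crossing for moduli of stable log pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ascher, Bejleri, Inchiostro and Patakfalvi on wall-crossing and reduction morphisms for moduli of stable log pairs. Lowering the weights replaces the bundle of log pluricanonical forms by a subbundle, and both kinds of morphism come from this inclusion by one descent argument.
\end{abstract}

\maketitle

\section{Introduction}

A family of varieties with marked divisors usually has many modular compactifications, one for each choice of weights on the divisors. Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP} determined, in every dimension, how these compactifications fit together. The purpose of this article is to simplify the proof of their theorem.

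A projective pair $(X,\bfa D)$, where $\bfa D=\sum a_iD_i$, is \emph{stable} if it is semi-log canonical (slc) and $K_X+\bfa D$ is ample. We write $\sK_\bfa$ for the moduli stack of stable pairs with \emph{weight vector} $\bfa=(a_1,\dots,a_n)$. Here is the basic form of the theorem. The more general statements are in Section \ref{sec:statements}.

\begin{theorem}[{\cite[Theorem 1.1]{ABIP}}]\label{thm:summary}
Let $T$ be smooth and connected, and let $(X;D_1,\dots,D_n)\to T$ be a family of smooth normal crossings pairs. Let $P\subset(0,1)^n$ be a rational polytope, and assume that $(X,\bfa D)\to T$ is stable for all $\bfa\in P$. Write $\sN_\bfa$ for the normalization of the closure of the image of $T\to\sK_\bfa$, and $(\cX_\bfa,\bfa\cD)\to\sN_\bfa$ for its universal family.
\begin{enumerate}[(a)]
\item The polytope $P$ has a finite rational polyhedral decomposition such that, up to canonical isomorphism, $\cX_\bfa\to\sN_\bfa$ depends only on the chamber containing $\bfa$.
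\item Whenever $\bfb\le\bfa$ in $P$, there is a canonical birational morphism $\rho_{\bfb,\bfa}:\sN_\bfa\to\sN_\bfb$, and $\rho_{\bfc,\bfb}\circ\rho_{\bfb,\bfa}=\rho_{\bfc,\bfa}$ for $\bfc\le\bfb\le\bfa$. It comes with a birational map $\cX_\bfa\dashrightarrow\rho_{\bfb,\bfa}^*\cX_\bfb$ whose fiber over a general $u\in\sN_\bfa$ is the canonical model of $((\cX_\bfa)_u,\bfb\cD_u)$.
\end{enumerate}
\end{theorem}

For pointed curves this is due to Hassett \cite{Has}, who obtains $\rho_{\bfb,\bfa}$ by contracting rational tails. For the higher dimensional pairs of Koll\'ar--Shepherd-Barron \cite{KSB} and Alexeev \cite{Ale}, one would like to take the canonical model of $(\cX_\bfa,\bfb\cD)$ over $\sN_\bfa$. This base may be too singular for the usual minimal model program (MMP). Following \cite{ABIP}, one therefore pulls back along a surjection $B\to\sN_\bfa$ from a smooth projective variety. Over $B$ the canonical model $Z$ exists and is a stable family. The problem is to descend it to $\sN_\bfa$.

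Our solution starts from the remark that an $m$-canonical form with poles bounded by $m\bfb D$ also has poles bounded by $m\bfa D$. This makes the bundle $W$ of log $m$-canonical forms of $Z\to B$ a \emph{subbundle} of the corresponding bundle $V$ of the $\bfa$-weighted family. On a complete curve in a fiber of $B\to\sN_\bfa$ the bundle $V$ is trivial, so $\deg W\le0$. But $\det W$ comes from the polarization of the moduli space, so $Z$ does not vary along that curve. Recording the inclusion $W_b\subset V_b$ along with $Z_b$ also removes the automorphisms of $Z_b$. These data are then parametrized by a stack which is finite and birational over $\sN_\bfa$, and so is $\sN_\bfa$ itself.

\subsection{Statements of the main results}\label{sec:statements}

Let $B$ be a smooth projective scheme, possibly disconnected. Let $(X,\Theta)\to B$ be a stable family with klt generic fibers, and let $D_1,\dots,D_n$ be effective integral divisors on $X$. The main case is $\Theta=\bfa D$.

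\begin{definition}\label{def:admissible}
A weight vector $\bfv$ is \emph{admissible} if $\bfv D\le\Theta$ and $K_X+\bfv D$ is big on the generic fibers. We do not require $K_X+\bfv D$ to be $\Q$-Cartier.
\end{definition}

Fix a rational polytope $P$ of admissible weight vectors. For $\bfv\in P$, the canonical model $(Z_\bfv,\bfv\Delta_\bfv)$ of $(X,\bfv D)$ over $B$ is a stable family (Proposition \ref{prop:models}). It defines a morphism $\Phi_\bfv:B\to\sK_\bfv$.

\begin{definition}
We write $\sM_\bfv$ for the seminormalization of $\Phi_\bfv(B)$ and $\sN_\bfv$ for its normalization. The universal family over either one is $(\cX_\bfv,\bfv\cD)$, and lifts of $\Phi_\bfv$ are again called $\Phi_\bfv$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.8 and 5.1]{ABIP}}]\label{thm:walls}
The polytope $P$ has a finite rational polyhedral decomposition with the following property. If $\bfv$ lies in a chamber $\sigma$ and $\bfw\in\overline\sigma$, there is a commutative diagram
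\[
\xymatrix{\cX_\bfv\ar[r]\ar[d]&\cX_\bfw\ar[d]\\ \sM_\bfv\ar[r]^{\gamma_{\bfw,\bfv}}&\sM_\bfw}
\]
with $\gamma_{\bfw,\bfv}\circ\Phi_\bfv=\Phi_\bfw$. Moreover:
\begin{enumerate}
\item If $\bfw\in\sigma$, the horizontal arrows are isomorphisms and respect the marked divisors.
\item The morphism $\gamma_{\bfw,\bfv}$ sends a pair $(Y,\bfv E)$ to $\Proj R(Y,K_Y+\bfw E)$, marked by the pushforwards of the $E_i$. On a dense open substack parametrizing klt pairs, this is the canonical model of $(Y,\bfw E)$.
\end{enumerate}
\end{theorem}

\begin{notation}\label{not:segment}
Suppose that $\Theta=\bfa D$, that $\bfb\le\bfa$ is admissible, and that $P$ is the segment $\bfv(t)=t\bfa+(1-t)\bfb$, $0\le t\le1$. We shorten the subscript $\bfv(t)$ to $t$. The decomposition is given by walls $0=t_0<\dots<t_l=1$, and for $t_i<s<t_{i+1}$ Theorem \ref{thm:walls} gives the \emph{flip-like morphisms}
\[
\sM_{t_i}\xleftarrow{\ \alpha_{t_i}\ }\sM_s\xrightarrow{\ \beta_{t_{i+1}}\ }\sM_{t_{i+1}}.
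\]
A superscript $\nu$ denotes the induced morphism of normalizations.
\end{notation}

\begin{theorem}[{\cite[Theorem 1.9]{ABIP}}]\label{thm:segment}
In Notation \ref{not:segment}, the following hold.
\begin{enumerate}
\item Each $\beta_{t_i}$ is representable, proper and quasi-finite.
\item Suppose that $B$ is connected. Then each $\beta_{t_i}$ is birational and $\beta_{t_i}^\nu$ is an isomorphism. More precisely, there are reduction morphisms $\rho_{s,t}:\sN_t\to\sN_s$ for all $s\le t$, with $\rho_{r,s}\circ\rho_{s,t}=\rho_{r,t}$, such that $\rho_{t_i,s}=\alpha_{t_i}^\nu$ and $\rho_{s,t_{i+1}}=(\beta_{t_{i+1}}^\nu)^{-1}$ for $t_i<s<t_{i+1}$.
\end{enumerate}
\end{theorem}

For the last statement we return to an arbitrary admissible polytope.

\begin{theorem}[{\cite[Theorem 1.10]{ABIP}}]\label{thm:birational}
Suppose that $B$ is connected and that the generic fiber of $(X,\bfv D)\to B$ is stable for all $\bfv\in P$. Then there are birational reduction morphisms $\rho_{\bfw,\bfv}:\sN_\bfv\to\sN_\bfw$ for all $\bfw\le\bfv$ in $P$. They agree with those of Theorem \ref{thm:segment} when both are defined, and $\rho_{\bfu,\bfw}\circ\rho_{\bfw,\bfv}=\rho_{\bfu,\bfv}$. Thus the result of lowering the weights does not depend on the path.
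\end{theorem}

\begin{remark}
Connected $B$ with $\Theta=\bfa D$ is the setting of the proofs in \cite{ABIP}; see Definition 4.7 there. The introduction of that paper starts instead from a locally closed substack $\sK^\circ\subset\sK_\bfa$ of klt pairs. We cover this version by allowing $B$ to be disconnected (Lemma \ref{lem:strata}). The birationality statements must be read for one irreducible locus at a time, as Section \ref{sec:example} shows.
\end{remark}

\subsection{Relations to other work}

In \cite{ABIP}, the flip-like morphisms are constructed by checking directly that a relative $\Proj$, with the pushforward divisors, is a stable family. The morphism $\beta_{t_i}$ is shown to be quasi-finite by a counting argument due to Koll\'ar, and birational by a study of stabilizers. The reduction morphisms are then assembled one wall at a time. We keep the setup of that paper: the passage to a smooth base, the chambers coming from \cite{BCHM}, the valuative argument of Lemma \ref{lem:basic}(3), and the use of Kawamata--Viehweg vanishing. Proposition \ref{prop:models} is essentially their Theorem 4.2, and Lemma \ref{lem:segment} plays the role of their Proposition 3.7. Both are proved below, and no result of \cite{ABIP} is assumed.

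Meng and Zhuang \cite{MZ} already construct the reduction morphisms without inverting the $\beta_{t_i}$. They develop the MMP with scaling for locally stable families over a normal base, by descending extremal contractions and flips. Their results are more general than those of \cite{ABIP}: they allow log canonical generic fibers, obtain an slc version of Theorem \ref{thm:summary}, and do not seminormalize. We do not reprove these extensions.

Here no MMP is run over a singular base and no flip is descended. The canonical model descends in one step (Theorem \ref{thm:descent}), and the same step gives $\alpha$, $\beta$ and $\rho$. The descended family is pulled back from the moduli stack, so its stability needs no verification. Extending a map of moduli spaces by applying Zariski's main theorem to its graph is a standard method (see for instance \cite[Lemma 5.3]{GPSZ}), as is rigidifying by pluricanonical sections. What appears to be new is the use of the subbundle $W\subset V$ for both purposes.

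We use one theorem that the proof in \cite{ABIP} does not: the positivity of $\det W$, which Kov\'acs and Patakfalvi \cite{KP} proved, building on \cite{Kol90,Fuj}, to show that the moduli space is projective. It enters only in Lemma \ref{lem:finite}, and it can be avoided. Section \ref{sec:elementary} gives a second proof of that lemma by a linear version of Koll\'ar's count.

\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero, and points are $k$-points unless we say otherwise. Weight vectors lie in $((0,1]\cap\Q)^n$ and are compared coordinatewise. A \emph{chamber} is the relative interior of a polytope, of any dimension, in a polyhedral decomposition. Equalities between morphisms of stacks are understood up to $2$-isomorphism. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. Other terminology follows \cite{KM,Kol23}.

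\section{Families and moduli of stable log pairs}

This section collects what we need from the general theory.

\begin{definition}
A \emph{marked family} $f:(X;D_1,\dots,D_n)\to S$ over a reduced base is a flat projective morphism with connected deminormal fibers, together with effective relative Mumford divisors $D_i$ \cite[Definition 4.68]{Kol23}. Thus $D_i$, which may be zero, meets the fibers in pure codimension one, and at the generic points of these intersections $f$ is smooth and $D_i$ is Cartier. To pull back $D_i$, one pulls back on this locus and takes the closure. The family $(X,\bfa D)\to S$ is \emph{locally stable} if $K_{X/S}+\bfa D$ is $\Q$-Cartier and the fibers are slc. It is \emph{stable} if this divisor is also $f$-ample.
\end{definition}

\begin{theorem}[{\cite[Theorems 4.1 and 4.8]{Kol23}}]\label{thm:moduli}
Stable families with weights $\bfa$ over reduced bases are represented by a reduced Deligne--Mumford stack $\sK_\bfa$. It is a disjoint union of proper stacks, indexed by dimension and volume.
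\end{theorem}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Over a normal base, an isomorphism between the generic fibers of two stable families with weights $\bfa$ extends uniquely to the families.
\item Given a stable family over a variety $T$, there are a smooth projective variety $B$ and a dominant map $B\dashrightarrow T$ such that the pullback extends to a stable family over $B$.
\item If $(X,\bfa D)\to S$ is a marked family which becomes locally stable after a proper surjective base change $B\to S$, with $B$ reduced, then it is locally stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The scheme of isomorphisms is finite over the base, and over a normal base a rational section of a finite morphism extends.

(2) Choose a finite surjection from a scheme $K'$ onto the relevant connected component of $\sK_\bfa$ \cite[Th\'eor\`eme 16.6]{LMB}. Take a component of $T\times_{\sK_\bfa}K'$ dominating $T$, and let $B$ be a smooth projective model of it on which the rational map to $K'$ is a morphism.

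(3) The fibers are slc. By \cite[Definition--Theorem 4.7]{Kol23}, the $\Q$-Cartier condition may then be tested after pullback to spectra of discrete valuation rings. A map from such a spectrum to $S$ lifts to $B$ after an extension of discrete valuation rings. This extension is faithfully flat, so invertibility of a divisorial sheaf descends along it.
\end{proof}

\begin{theorem}[{\cite[Corollaries 4.56 and 4.57]{Kol23}}]\label{thm:smoothbase}
Let $(X,\Theta)\to B$ be locally stable, with $B$ smooth and with klt generic fibers. Then $(X,\Theta)$ is klt. Its projective weak canonical models over $B$, in the sense of \cite[Definition 3.50]{KM}, are locally stable over $B$. In particular its canonical model over $B$, if it exists, is a stable family.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1(2)]{KP}}]\label{thm:positivity}
Let $g:(Z,\bfw\Delta)\to C$ be a stable family over a smooth connected projective curve. If its fibers are not all isomorphic, then
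\[
\deg g_*\cO_Z(m(K_{Z/C}+\bfw\Delta))>0
\]
for all sufficiently divisible $m>0$.
\end{theorem}

The pairs in \cite{KP} are unmarked. This makes no difference, since a pair has only finitely many markings with given weights.

\section{Background from the MMP}

Let $f:X\to B$ be a projective morphism onto a smooth quasi-projective variety, with $(X,\Theta)$ klt, and let $\bfv$ be admissible in the sense of Definition \ref{def:admissible}. Suppose that $h:X\dashrightarrow Z$ is a birational contraction over $B$, where $Z$ is normal and $g:Z\to B$ is projective. With $\Delta_i=h_*D_i$, there is an inclusion of sheaves of rational $m$-canonical forms
\begin{equation}\label{eq:sections}
f_*\cO_X(m(K_{X/B}+\bfv D))\subseteq g_*\cO_Z(m(K_{Z/B}+\bfv\Delta)).
\end{equation}
We call $h$ the \emph{canonical model} of $(X,\bfv D)$ over $B$ if $K_{Z/B}+\bfv\Delta$ is $g$-ample and \eqref{eq:sections} is an equality for sufficiently divisible $m$. The left side is unchanged by a small $\Q$-factorialization $\widetilde X\to X$, which exists by \cite[Corollary 1.4.3]{BCHM}. So this is the usual canonical model of the klt pair $(\widetilde X,\bfv\widetilde D)$.

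\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.1.5]{BCHM}}]\label{thm:BCHM}
The canonical model $h_\bfv:X\dashrightarrow Z_\bfv$ exists for every admissible $\bfv$. A rational polytope of admissible weight vectors has a finite rational polyhedral decomposition such that $h_\bfv$ depends only on the chamber containing $\bfv$.
\end{theorem}

The cited corollary asks for an ample part in the boundary, which is arranged in the usual way. Triangulate the polytope, and at its vertices write $K_{\widetilde X}+\bfv_j\widetilde D\sim_{\Q,B}A+E_j$, with $A$ general and relatively ample and $E_j\ge0$. Adding $\varepsilon(A+E_j)$ to the boundaries, for small $\varepsilon>0$, keeps the pairs klt and multiplies the log canonical classes by $1+\varepsilon$.

\begin{lemma}\label{lem:segment}
Suppose that $\Theta=\bfa D$ and that $K_X+\bfa D$ is $f$-ample. Let $\bfw\le\bfa$ be admissible and let $\bfv=\lambda\bfw+(1-\lambda)\bfa$, with $\lambda\in[0,1]\cap\Q$. Then $Z_\bfv\dashrightarrow Z_\bfw$ is the canonical model of $(Z_\bfv,\bfw\Delta_\bfv)$ over $B$.
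\end{lemma}

\begin{proof}
We may assume that $B$ is affine and $0<\lambda<1$. Let $X^\circ$ be the largest smooth open subset of $X$ on which $h_\bfw$ is an open immersion. Its image contains every codimension one point of $Z_\bfw$. For sufficiently divisible $m$, the system $|m\lambda(K_{X/B}+\bfw D)|$ is free on $X^\circ$ and $|m(1-\lambda)(K_{X/B}+\bfa D)|$ is very ample. Multiplying sections, we see that $|m(K_{X/B}+\bfv D)|$ embeds $X^\circ$. Hence $h_\bfv$ is an open immersion on $X^\circ$, and $Z_\bfv\dashrightarrow Z_\bfw$ is a birational contraction.

Now apply \eqref{eq:sections}, with weights $\bfw$, to the two contractions $X\dashrightarrow Z_\bfv\dashrightarrow Z_\bfw$. The composite inclusion is an equality, so the second one is too.
\end{proof}

\section{The wall-crossing loci}

We first record how canonical models behave over a smooth base. For later use we assume nefness in place of ampleness.

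\begin{prop}\label{prop:models}
Let $B$ be smooth and quasi-projective, and let $(X,\Theta)\to B$ be locally stable, with klt generic fibers and with $K_{X/B}+\Theta$ nef over $B$. Let $P$ be a rational polytope of admissible weight vectors, decomposed as in Theorem \ref{thm:BCHM}.
\begin{enumerate}
\item For $\bfv\in P$, the family $(Z_\bfv,\bfv\Delta_\bfv)\to B$ is stable.
\item If $\bfv$ lies in a chamber $\sigma$ and $\bfw\in\overline\sigma$, then $(Z_\bfv,\bfw\Delta_\bfv)\to B$ is locally stable with klt generic fibers. Its log canonical divisor is nef over $B$, and its canonical model is $Z_\bfw$.
\item There is a dense open $U\subset B$ such that the following hold for all $\bfv\in P$ and all $u\in U$, closed or not. The pair $(X_u,\Theta_u)$ is klt, $h_\bfv$ is an open immersion near the generic point of $X_u$, and $(Z_\bfv,\bfv\Delta_\bfv)_u$ is, via $h_\bfv$, the canonical model of $(X_u,\bfv D_u)$.
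\item Let $C$ be a smooth connected curve and $C\to B$ a morphism whose image meets $U$. Then $(Z_\bfv,\bfv\Delta_\bfv)_C$ is the canonical model of $(X_C,\bfv D_C)$ over $C$.
\end{enumerate}
\end{prop}

We call $C\to B$ as in (4) a \emph{test curve}. Every point of $B$ lies on one.

\begin{proof}
(1) A small $\Q$-factorialization $(\widetilde X,\widetilde\Theta)$ is a weak canonical model of $(X,\Theta)$, so it is locally stable by Theorem \ref{thm:smoothbase}. As $\widetilde\Theta-\bfv\widetilde D$ is effective and $\Q$-Cartier, $(\widetilde X,\bfv\widetilde D)$ is locally stable as well. Apply Theorem \ref{thm:smoothbase} again.

(2) Take a common resolution of $\widetilde X$ and the finitely many $Z_\bfv$, with morphisms $q$ to $\widetilde X$ and $q_\bfv$ to $Z_\bfv$. For $\bfw\in\sigma$ we have
\begin{equation}\label{eq:negativity}
q^*(K_{\widetilde X}+\bfw\widetilde D)=q_\bfv^*(K_{Z_\bfv}+\bfw\Delta_\bfv)+F_\bfw,
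\qquad F_\bfw\ge0\ \text{ and $q_\bfv$-exceptional}.
\end{equation}
The terms are affine in $\bfw$. So for $\bfw\in\overline\sigma$ the divisor $K_{Z_\bfv}+\bfw\Delta_\bfv$ is $\Q$-Cartier and relatively nef, and \eqref{eq:negativity} still holds. Thus $(Z_\bfv,\bfw\Delta_\bfv)$ is a weak canonical model of $(\widetilde X,\bfw\widetilde D)$. It is therefore klt, has the same canonical model, and is locally stable by Theorem \ref{thm:smoothbase}.

(3) By generic smoothness and generic flatness we can choose $U$ as follows. Over $U$ the resolution is smooth, the fibers of all the models are normal, and those of $(X,\Theta)$ are klt. The marked divisors, the exceptional loci and their images have the same codimension in each fiber as in the total space. Only finitely many conditions are involved, since there are finitely many models. For $u\in U$, the map $\widetilde X_u\to X_u$ is small and $h_\bfv$ restricts to a birational contraction of $X_u$ compatible with the markings. Formula \eqref{eq:negativity}, with $\bfw=\bfv$, restricts to the same formula on the fiber, which proves the claim.

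(4) By (3), the family over $C$ satisfies our hypotheses, so its canonical model is stable by (1). Again by (3), this model has the same generic fiber as $(Z_\bfv,\bfv\Delta_\bfv)_C$. Now use Lemma \ref{lem:basic}(1).
\end{proof}

The next lemma shows that the spaces in the introduction of \cite{ABIP} are among our $\sM_\bfv$. Its bigness hypothesis follows from the admissibility condition used there, by semicontinuity.

\begin{lemma}\label{lem:strata}
Let $\sK^\circ\subset\sK_\bfa$ be a quasicompact locally closed substack, and let $P$ be a rational polytope of weight vectors $\bfv\le\bfa$. Assume that every geometric point $(Y,\bfa E)$ of $\sK^\circ$ is klt, with $K_Y+\bfv E$ big for $\bfv\in P$. Then there is a family $(X,\bfa D)\to B$ as in Section \ref{sec:statements} such that, for all $\bfv\in P$, the image $\Phi_\bfv(B)$ is the closure of the set of canonical models of the pairs $(Y,\bfv E)$.
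\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:basic}(2) to a variety \'etale over $\sK^\circ_{\mathrm{red}}$, obtaining $B_1$. Choose $U_1\subset B_1$ as in Proposition \ref{prop:models}(3), small enough to map into $\sK^\circ$. Its image contains a nonempty open substack of $\sK^\circ$. Repeat with the complement. By noetherian induction, finitely many $U_j\subset B_j$ cover $\sK^\circ$. The set of canonical models is then $\Phi_\bfv(\bigsqcup U_j)$, so we take $B=\bigsqcup B_j$.
\end{proof}

\begin{remark}\label{rem:lift}
We will use the following universal properties. A morphism from a seminormal stack to $\sK_\bfv$ with image in $\Phi_\bfv(B)$ lifts uniquely to $\sM_\bfv$. If $B$ is connected, a dominant morphism from a normal integral stack to $\Phi_\bfv(B)$ lifts uniquely to $\sN_\bfv$.
\end{remark}

\section{Descent of canonical models}

This section contains the main argument.

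\begin{notation}\label{not:descent}
Let $\sS$ be a reduced proper Deligne--Mumford stack, and let $(\cX,\bfv\cD)\to\sS$ be a locally stable family with $K_{\cX/\sS}+\bfv\cD$ relatively nef. Let $p:B\to\sS$ be a surjection from a smooth projective scheme, such that the pullback $f:(X,\bfv D)\to B$ has klt generic fibers. Let $\bfw\le\bfv$ be admissible for this family.

Proposition \ref{prop:models}, with $\Theta=\bfv D$ and $P=\{\bfw\}$, gives the canonical model $h:X\dashrightarrow Z$ of $(X,\bfw D)$, the stable family $(Z,\bfw\Delta)\to B$, and an open set $U\subset B$. Let $\Phi:B\to\sK$ be the moduli map of $Z$, where $\sK$ is the union of the finitely many connected components of $\sK_\bfw$ that it meets. For $y\in\sS(k)$, let $B_y$ be the projective scheme $B\times_\sS\Spec k$. A point $b\in B_y$ comes with an identification $X_b=\cX_y$.

For sufficiently divisible $m\ge2$, let $\cV$ be the direct image of $\cO_\cX(m(K_{\cX/\sS}+\bfv\cD))$ on $\sS$. Let $\cW$ be the corresponding sheaf on $\sK$, formed from the universal $\bfw$-weighted family. Since $\sK$ is quasicompact, we may assume that $\cW$ is locally free, commutes with base change, and embeds the universal family in $\bP(\cW)$.
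\end{notation}

\begin{lemma}\label{lem:subbundle}
The sheaf $\cV$ is locally free and commutes with base change. The inclusion
\[
\iota:\ \Phi^*\cW=f_*\cO_X(m(K_{X/B}+\bfw D))\ \hookrightarrow\ f_*\cO_X(m(K_{X/B}+\bfv D))=p^*\cV
\]
is injective on every fiber.
\end{lemma}

\begin{proof}
The pair $(X,\bfv D)$ is klt, and $L=K_{X/B}+\bfv D$ is nef and big over $B$. Relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM} gives $R^if_*\cO_X(mL)=0$ for all $i>0$. By cohomology and base change, $mL$ has no higher cohomology on any fiber of $f$. Every fiber of $\cX\to\sS$ is a fiber of $f$, so the first assertion follows.

Given $b\in B$, choose a test curve $C$ through $b$. By Proposition \ref{prop:models}(4), the pullback of $\iota$ to $C$ has the same source and target as the analogous inclusion for the family $X_C\to C$. The two maps are equal, because at the generic point of $C$ both are pullback of forms by $h$. So we may assume that $B=C$.

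Let $\tau$ be a local parameter at $b$, and let $\omega$ be a section of the larger sheaf near $b$ such that $\tau\omega$ lies in the smaller one. The two sheaves impose different conditions only along the components of the $D_i$. These dominate $C$, so $\tau$ is a unit at their generic points. Hence $\omega$ lies in the smaller sheaf, which says that $\iota_b$ is injective.
\end{proof}

\begin{lemma}\label{lem:finite}
For every $y\in\sS(k)$, the set $\Phi(B_y)$ is finite.
\end{lemma}

\begin{proof}
Let $C$ be a smooth connected projective curve mapping to $B_y$. On $C$ the bundle $p^*\cV$ is trivial, so its subbundle $\Phi^*\cW$ has degree at most zero. This holds for all sufficiently divisible $m$, so $\Phi(C)$ is a point by Theorem \ref{thm:positivity}. Thus $\Phi$ maps each connected component of $B_y$ to a point.
\end{proof}

\begin{theorem}[Descent]\label{thm:descent}
In Notation \ref{not:descent}, assume that either
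\begin{enumerate}[(i)]
\item $\sS$ is normal and $B$ is connected, or
\item $\sS$ is seminormal and $\bfw=\bfv$.
\end{enumerate}
Then there are a $\bfw$-weighted stable family $\cZ\to\sS$ and a birational map $\cX\dashrightarrow\cZ$ over $\sS$ whose pullbacks to $B$ are $(Z,\bfw\Delta)$ and $h$. In case (ii) this map is a morphism, and $\cZ_y=\Proj R(\cX_y,K_{\cX_y}+\bfv\cD_y)$, marked by the pushforwards of the $\cD_{i,y}$.
\end{theorem}

\begin{proof}
The triple $(p,\Phi,\iota)$ maps $B$ to the total space of the vector bundle $\mathcal{H}om(\cW,\cV)$ on $\sS\times\sK$. Let $\sG$ be the image, a reduced closed substack which is proper over $k$. We will show that the projection $\pi:\sG\to\sS$ is an isomorphism.

\smallskip\noindent\emph{Step 1: $\pi$ is representable and finite.}
The morphism $\sG\to\sS\times\sK$ is affine and proper, hence finite. So $\pi$ is proper, and it is quasi-finite by Lemma \ref{lem:finite}. At the image of $b\in B$, the kernel of $\pi$ on stabilizers consists of the automorphisms $\theta$ of the marked pair $Z_b$ with $\iota_b\circ\theta^*=\iota_b$. As $\iota_b$ is injective, such a $\theta$ acts trivially on the sections of a very ample line bundle, so it is the identity. Hence $\pi$ is representable, and therefore finite.

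\smallskip
The map $B_y\to\sG_y$ is surjective. Two points $b,b'\in B_y$ have the same image exactly when
\begin{equation}\label{eq:same}
\text{there is an isomorphism of marked pairs $\theta:Z_b\to Z_{b'}$ with $\iota_b\circ\theta^*=\iota_{b'}$.}
\end{equation}

\noindent\emph{Step 2: case (i).}
If $b$ and $b'$ lie over $U$, then $h_b$ and $h_{b'}$ are both the canonical model of $(\cX_y,\bfw\cD_y)$, and $\iota_b,\iota_{b'}$ are pullback of forms. So \eqref{eq:same} holds with $\theta=h_{b'}\circ h_b^{-1}$. The image of $U$ contains a dense open substack of the integral stack $\sG$, and the complement of that substack does not dominate $\sS$ because $\pi$ is finite. Thus a general fiber of $\pi$ is one point. In characteristic zero this means that $\pi$ is birational. As $\sS$ is normal, $\pi$ is an isomorphism.

\smallskip\noindent\emph{Step 3: case (ii).}
Now $\iota$ is an isomorphism, and $h$ is a morphism by the basepoint-free theorem \cite[Theorem 3.24]{KM}. So for every $b\in B_y$, the morphism $h_b:\cX_y\to Z_b$ is the map onto the image of the complete linear system $\cV_y$. As this holds for all sufficiently divisible $m$, the scheme $Z_b$ is the $\Proj$ in the statement. In particular, for $b,b'\in B_y$ there is an isomorphism $\theta:Z_b\to Z_{b'}$ with $\theta\circ h_b=h_{b'}$.

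Choose a test curve $C$ through $b$. Then $h_C:X_C\to Z_C$ is a proper birational morphism of normal varieties, and $(h_C)_*D_{i,C}=\Delta_{i,C}$. This has two consequences. First, intersecting with the fiber commutes with proper pushforward \cite[Proposition 1.4]{Ful}, so $\Delta_{i,b}=(h_b)_*\cD_{i,y}$. Second, $h_C$ is an isomorphism over the generic points of $Z_b$, and over them $\iota_b$ is pullback of forms by $h_b$. The same holds for $b'$. The first fact shows that $\theta$ respects the markings. The second shows that $\iota_b^{-1}\iota_{b'}(\omega)$ and $\theta^*\omega$ agree at the generic points of $Z_b$, hence everywhere, for every $\omega\in\cW_{\Phi(b')}$.

So \eqref{eq:same} holds, and every fiber of $\pi$ is one point. Since $\sG$ is reduced, $\sS$ is seminormal and the characteristic is zero, the finite morphism $\pi$ is an isomorphism.

\smallskip\noindent\emph{Step 4: the family.}
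We now have $\Psi:\sS\cong\sG\to\sK$ with $\Psi\circ p=\Phi$, and a tautological inclusion $\Psi^*\cW\hookrightarrow\cV$ which pulls back to $\iota$. Let $\cZ\subset\bP(\Psi^*\cW)$ be the family classified by $\Psi$. The linear system $\Psi^*\cW$ defines a rational map $\cX\dashrightarrow\bP(\Psi^*\cW)$ whose pullback to $B$ is $h$. As $\cX$ is reduced and $p$ is surjective, this map factors through $\cZ$. It is birational because it is so on the fibers over $p(U)$. In case (ii) the system has no base points, so the map is a morphism.
\end{proof}

\section{The flip-like morphisms}

We return to the setting of Section \ref{sec:statements}, and apply the second case of the descent theorem.

\begin{proof}[Proof of Theorem \ref{thm:walls}]
Use the decomposition of Proposition \ref{prop:models}. The family $(\cX_\bfv,\bfw\cD)\to\sM_\bfv$ pulls back to $(Z_\bfv,\bfw\Delta_\bfv)\to B$. By Proposition \ref{prop:models}(2) and Lemma \ref{lem:basic}(3), it is locally stable with relatively nef log canonical divisor. Apply Theorem \ref{thm:descent}(ii) to it, with $p=\Phi_\bfv$. This descends $Z_\bfv\to Z_\bfw$ to a morphism $\cX_\bfv\to\cZ$ over $\sM_\bfv$. By Remark \ref{rem:lift}, the moduli map of $\cZ$ lifts to $\gamma_{\bfw,\bfv}:\sM_\bfv\to\sM_\bfw$, and we obtain the diagram.

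If $\bfw\in\sigma$, then $(\cX_\bfv,\bfw\cD)$ is already stable and equals $\cZ$. The same holds with $\bfv$ and $\bfw$ exchanged. So both composites of $\gamma_{\bfw,\bfv}$ and $\gamma_{\bfv,\bfw}$ pull the universal family back to itself. They are identities by Remark \ref{rem:lift}, which proves (1).

The first part of (2) is contained in Theorem \ref{thm:descent}. For the second, take $U$ as in Proposition \ref{prop:models}(3) for $(Z_\bfv,\bfw\Delta_\bfv)\to B$, and shrink it so that the fibers of $(Z_\bfv,\bfv\Delta_\bfv)$ are also klt. Its image in $\sM_\bfv$ is dense and constructible, so it contains a dense open substack.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment}(1)]
Write the morphism as $\beta:\sM_s\to\sM_t$, with $s<t$. It is proper because both stacks are. By Lemma \ref{lem:segment}, $Z_s$ is the canonical model of $(Z_t,\bfv(s)\Delta_t)$. So Lemma \ref{lem:finite}, with $\sS=\sM_t$ and $\bfw=\bfv(s)$, shows that each fiber $\beta^{-1}(y)=\Phi_s(B_y)$ is finite.

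Let $(Y,\bfv(s)E)$ be a point of $\sM_s$, and let $h:Y\to Y'$ be the corresponding fiber of $\cX_s\to\cX_t$. It is defined by $|m(K_Y+\bfv(t)E)|$ for sufficiently divisible $m$. This divisor is the sum of the very ample divisor $m(K_Y+\bfv(s)E)$ and an effective divisor supported on the boundary. So $h$ is injective on the complement of the boundary, which is dense. An automorphism $\theta$ of the pair which $\beta$ sends to the identity satisfies $h\circ\theta=h$, and is therefore trivial. Thus $\beta$ is representable.
\end{proof}

\section{Reduction morphisms on the normalization}

In this section $B$ is connected, with generic point $\eta$. The first case of the descent theorem gives the reduction morphisms. All their compatibilities follow from a uniqueness statement.

\begin{definition}
Let $\bfv,\bfw\in P$, and let $\cU\subset\sN_\bfv$ be a dense open substack. A morphism $\rho:\cU\to\sN_\bfw$ is \emph{natural} if $\rho\circ\Phi_\bfv=\Phi_\bfw$ at $\eta$, and there is a birational map $\cX_\bfv\dashrightarrow\rho^*\cX_\bfw$ over $\cU$ whose pullback to $\eta$ is $h_\bfw\circ h_\bfv^{-1}$.
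\end{definition}

Identities are natural, and so are composites of natural morphisms where they are defined. The morphisms $\gamma_{\bfw,\bfv}^\nu$ are natural by construction.

\begin{prop}\label{prop:natural}\leavevmode
\begin{enumerate}
\item There is at most one natural morphism $\cU\to\sN_\bfw$.
\item If $\bfw\le\bfv$ and $Z_\bfv\dashrightarrow Z_\bfw$ is the canonical model of $(Z_\bfv,\bfw\Delta_\bfv)$ over $B$, then there is a natural morphism $\rho_{\bfw,\bfv}:\sN_\bfv\to\sN_\bfw$. On a general fiber, the associated birational map is the canonical model for the weights $\bfw$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Two natural morphisms $\rho,\rho'$ give a birational map $\rho^*\cX_\bfw\dashrightarrow(\rho')^*\cX_\bfw$ whose pullback to $\eta$ is the identity. As $\eta$ dominates $\cU$, this map is an isomorphism of marked families over a dense open substack. It extends over $\cU$ by Lemma \ref{lem:basic}(1), applied on \'etale charts. Thus $\rho$ and $\rho'$ agree as morphisms to $\sK_\bfw$, and $\rho=\rho'$ by Remark \ref{rem:lift}.

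(2) Apply Theorem \ref{thm:descent}(i) to the universal family over $\sN_\bfv$, and lift the moduli map of $\cZ$ by Remark \ref{rem:lift}. The last assertion is Proposition \ref{prop:models}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment}(2)]
Lemma \ref{lem:segment} and Proposition \ref{prop:natural}(2) give natural morphisms $\rho_{s,t}$ for all $s\le t$. Each of the identities
\[
\rho_{r,s}\circ\rho_{s,t}=\rho_{r,t},\qquad
\rho_{t_i,s}=\alpha_{t_i}^\nu,\qquad
\rho_{s,t_{i+1}}\circ\beta_{t_{i+1}}^\nu=\mathrm{id},\qquad
\beta_{t_{i+1}}^\nu\circ\rho_{s,t_{i+1}}=\mathrm{id}
\]
compares two natural morphisms, so it holds by Proposition \ref{prop:natural}(1). Since normalization is birational, so is $\beta_{t_{i+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
By hypothesis, every $h_\bfv$ is an isomorphism over $\eta$. For $\bfw\le\bfv$, the canonical model of $(Z_\bfv,\bfw\Delta_\bfv)$ is therefore a stable family with the same generic fiber as $Z_\bfw$. It equals $Z_\bfw$ by Lemma \ref{lem:basic}(1). Proposition \ref{prop:natural} now gives the morphisms $\rho_{\bfw,\bfv}$, the composition rule, and the agreement with Theorem \ref{thm:segment}.

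The generic fiber of $\cX_\bfw\to\sN_\bfw$ becomes $X_\eta$ after a field extension, so it is stable for the weights $\bfv$. Hence $(\cX_\bfw,\bfv\cD)$ is stable over a dense open $\cU\subset\sN_\bfw$. Its moduli map lifts to a natural morphism $\cU\to\sN_\bfv$. By Proposition \ref{prop:natural}(1), this is a birational inverse of $\rho_{\bfw,\bfv}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary}]
The polytope need not have a largest element, so we add an auxiliary divisor. Choose a weight vector $\bfu\in(0,1)^n$ with $\bfa\le\bfu$ for all $\bfa\in P$. Shrinking $T$ does not change the $\sN_\bfa$. After doing so, Bertini's theorem gives a sufficiently ample divisor $A$ on $X$ such that $(X,\bfu D+\frac12A)\to T$ is a stable family of klt pairs. By Lemma \ref{lem:basic}(2), its pullback along some dominant map $B\dashrightarrow T$ extends to a stable family over a smooth projective variety $B$.

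We are now in the setting of Theorem \ref{thm:birational}, with $\Theta=\bfu D+\frac12A$. For $\bfa\in P$, the morphism $\Phi_\bfa$ agrees at $\eta$ with $B\dashrightarrow T\to\sK_\bfa$, so the two meanings of $\sN_\bfa$ coincide. Part (a) is the normalization of Theorem \ref{thm:walls}(1). Part (b) is Theorem \ref{thm:birational} together with Proposition \ref{prop:natural}(2). Over a dense open substack, all these morphisms keep the marked variety and change its weights. By Lemma \ref{lem:basic}(1) and Remark \ref{rem:lift} this determines them, so they are independent of our choices.
\end{proof}

\section{A variant and an example}

The proofs of the main theorems are complete. We end with two complements.

\subsection{Finiteness without positivity}\label{sec:elementary}

Theorem \ref{thm:positivity} can be replaced by an argument about orders of poles. The idea of counting divisors of negative discrepancy is Koll\'ar's. Both it and the gluing step come from \cite[Section 6]{ABIP}, where they are applied to the contraction at a single wall. Here we count subspaces of a fixed vector space, which works for any $\bfw\le\bfv$.

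\begin{proof}[Second proof of Lemma \ref{lem:finite}]
Extending $k$, we may assume that it is uncountable. As $\Phi(B_y)$ is closed, it is enough to show that it is countable.

For each irreducible component of $\cX_y$, fix a smooth projective model $Y$ and a reduced snc divisor $\Gamma$ on it such that the forms in $\cV_y$ restrict to elements of $V'=H^0(Y,m(K_Y+\Gamma))$. This is possible because $(\cX_y,\bfv\cD_y)$ is slc. For a prime divisor $E$ over $Y$ and an integer $j\ge0$, put
\[
V'(E,j)=\{\omega\in V':\ord_E\omega\ge-j\}.
\]
Every $\omega\in V'$ has $\ord_E\omega\ge m\,a(E,Y,\Gamma)$, and this discrepancy is an integer $\ge-1$. So $V'(E,j)=V'$ unless $a(E,Y,\Gamma)=-1$. Divisors of discrepancy $-1$ are obtained by repeatedly blowing up strata, so they form a countable set. Since $V'$ is finite dimensional, only countably many subspaces are intersections of spaces $V'(E,j)$.

Let $b\in B_y$, and let $(Z',\Theta')$ be a component of the normalization of $(Z_b,\bfw\Delta_b)$, with the conductor included in $\Theta'$. Over a test curve $C$ through $b$, the map $X_C\dashrightarrow Z_C$ is a birational contraction. So it identifies the function field of $Z'$ with that of one of the $Y$, and on that component $\iota_b$ is the identity on rational forms. Hence the forms in $\cW_{\Phi(b)}$ restrict to elements of $V'$. They generate $\cO_{Z'}(m(K_{Z'}+\Theta'))$, so along any divisor of $Y$ no section of this sheaf has a worse pole than all of them. Therefore
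\[
W':=H^0(Z',m(K_{Z'}+\Theta'))\subset V',
\qquad\text{and so}\qquad
W'=\bigcap_{E\subset Z'}V'(E,m\operatorname{coeff}_E\Theta').
\]
There are thus countably many possibilities for $W'$. This subspace determines $(Z',\Theta')$: the variety $Z'$ is the normalization of the image of $Y\dashrightarrow\bP(W')$, and $m\Theta'$ is the smallest divisor bounding the poles of the forms in $W'$.

So the pairs $Z_b$ have countably many normalizations. A stable pair is determined by its normalization, the conductor, and an involution of the normalized conductor which preserves the different \cite[Theorem 5.13]{Kol13}. The conductor is a union of boundary components. The involution is an automorphism of a finite disjoint union of stable pairs, by adjunction. Hence there are finitely many choices for each, and finitely many markings.
\end{proof}

\subsection{Birationality can fail for a reducible locus}\label{sec:example}

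The following adaptation of an example of Koll\'ar \cite[Example 8.2]{ABIP} shows that connectedness is needed in Theorem \ref{thm:segment}(2). Consider the quadrics
\[
Q_\tau=\{xy+z^2+\tau zw=0\}\subset\bP^3,
\]
marked by $L_1=\{x=z=0\}$, by $L_2=\{y=z=0\}$, and by a general quartic section. Use the weights $\bfv(t)=(c,\frac12,\frac12)$, where $c=(1+2t)/4$. For $\tau=0$ and for general $\tau$, the pair is klt and stable for all $t\in[0,1]$, with log canonical class $cL_1+\frac12L_2$. Let $\sK^\circ\subset\sK_{\bfv(1)}$ consist of these pairs, and take $B$ as in Lemma \ref{lem:strata}.

The volume is $c$ on a smooth quadric and $\frac12(c+\frac12)^2$ on the cone $Q_0$. These numbers differ for $t\ne\frac12$, and then $\sM_t$ is disconnected. For $t=\frac12$ the pairs form a stable family near $\tau=0$, because $L_1+L_2$ is a hyperplane section. So $\sM_{1/2}$ is irreducible. Thus $\frac12$ is a wall, and the normalizations of the source and target of $\beta_{1/2}$ are not isomorphic.

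\end{document}
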